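\documentclass[10pt]{amsart}
\theoremstyle{plain}
\usepackage{amsmath, amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thrm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{tm}{Theorem}
\newtheorem{crrr}{Corollary}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\K}{{\bf K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\gst}{g_{\mathrm{st}}}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Khovanov homology and the values of the stable slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We measure Lee's canonical generator with a one-parameter family of
valuations, and show that the resulting bounds for the slice genus can be
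sharp at fractional values. For each rational number \(\gamma\) which is at
least as large as its denominator, we construct a knot whose \(n\)-fold
connected sum has slice genus \(\lceil n\gamma\rceil\) for every \(n\). Thus
the stable slice genus is not always a half-integer: its fractional part can be
any rational number in \([0,1)\).
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Stable}, Livingston studied the growth of the smooth slice genus
\(g_*\) under connected sum. Writing \(nK\) for the sum of \(n\) copies of a
knot \(K\), he defined the {\it stable slice genus}
\[
\gst(K)=\lim_{n\to\infty} \frac{g_*(nK)}{n},
\]
which is a seminorm on the rationalized concordance group, and asked what values
it can take. Every nonnegative integer occurs. Using Casson--Gordon invariants,
Livingston found knots whose stable genus lies in
\([\frac12-\epsilon,\frac12]\), and Iltgen \cite{Iltgen} obtained related
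estimates for twist knots. All of this is compatible with \(\gst\) always being
a multiple of \(\frac12\), and to our knowledge it has remained open whether that
is the case. We show that it is not, and that there is no bound on the
denominators.

\begin{tm}
\label{Thm:One}
Let \(m\) be a positive integer, and let \(\gamma\geq m\) be a multiple of
\(1/m\). There is a knot \(K\) such that
\[
g_*(nK)=\lceil n\gamma\rceil \qquad \text{for all } n\geq 1.
\]
In particular, \(\gst(K)=\gamma\).
\end{tm}

The lower bound comes from the main idea of Rasmussen's paper \cite{Ras}. A
connected cobordism takes Lee's canonical generator to a nonzero multiple of the
canonical generator, so a suitable measure of the size of this generator bounds
the slice genus. Rasmussen measured it with the quantum filtration, and the
result over a field \(\F\) is the invariant \(s^{\F}\). We use a valuation which
sees the prime \(2\) as well as the filtration. Following \cite{LivTau},
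\cite{Lewark}, we call a homomorphism from the concordance group to \(\R\) a {\it
slice-torus invariant} if it is bounded above by \(g_*\) and equals the genus on
positive torus knots.

\begin{tm}
\label{Thm:Two}
There is a slice-torus invariant \(\varphi_\lambda\) for each rational number
\(\lambda\geq0\), with the following properties. For a fixed knot \(K\),
\(\varphi_\lambda(K)\) is the restriction of a continuous piecewise linear
function of \(\lambda\) with rational coefficients. It equals \(s^{\Q}(K)/2\) at
\(\lambda=0\), and \(s^{\F_2}(K)/2\) for large \(\lambda\).
\end{tm}

This is a small variation on known constructions. Sano \cite{Sano} and Sano and
Sato \cite{SanoSato} define invariants from the divisibility of Lee's generator
over general rings, Sch\"utz \cite{Schutz} studies \(s\) over \(\Z\), and the use
of valuations to obtain real-valued homomorphisms is taken from Kronheimer and
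Mrowka's work on instanton homology \cite{KM}. Nor are fractional lower bounds
for \(\gst\) new: they are also given by the \(\mathfrak{sl}_N\) invariants
\cite{Lewark} and by \(\Upsilon\) \cite{OSS}. The difficulty is to find a knot
for which such a bound is sharp. A surface which realizes it must treat different
summands of \(nK\) differently, so we need a knot with several different
efficient cobordisms. This is provided by our main construction. Let \(W_0\) be
the unknot, and for \(j\geq1\) let \(W_j\) be the positive twist knot of genus
one with \(j\) full twists.

\begin{tm}
\label{Thm:Three}
Suppose that \(J\) can be unknotted by changing one positive crossing. For each
\(m\geq1\) there is a knot \(K_m\) which admits a genus \(m\) cobordism to each
of the knots \(W_j\#(m-j)J\), \(0\leq j\leq m\), and which satisfies
\[
\varphi_\lambda(K_m)=m+\min\{1,\ m\,\varphi_\lambda(J)\}
\qquad\text{for all }\lambda.
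\]
\end{tm}

To deduce Theorem~\ref{Thm:One}, we choose \(J\) and \(\lambda\) so that
\(\varphi_\lambda(J)=1/m\). This is possible thanks to a calculation of Lewark
and Zibrowius \cite{LZ}, who found a Whitehead double on which \(s^{\Q}\) and
\(s^{\F_2}\) differ.

Feller, Lewark and Lobb \cite{FLL} showed that the values taken on a given knot by
all slice-torus invariants form a closed interval, whose endpoints are limits of
differences of stable genera. In the examples we know of where this interval has
been determined, the endpoints are integers. In contrast, we have

\begin{crrr}
\label{Cor:Interval}
Every rational number is the maximum value of the slice-torus invariants on some
knot.
\end{crrr}

Livingston also asked whether \(\gst\) takes values strictly between \(0\) and
\(\frac12\), and whether it is always rational. We do not answer either of these
two questions. Our examples with denominator \(m\) all have stable genus at least
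\(m\).

Here is the plan of the paper. Section~\ref{Sec:Review} recalls what we need
about Khovanov homology, including the complex of a highly twisted band. In
section~\ref{Sec:Def} we define \(\varphi_\lambda\) and prove
Theorem~\ref{Thm:Two}. In section~\ref{Sec:Knots} we construct \(K_m\) and its
cobordisms, and derive Theorem~\ref{Thm:One} and the corollary from
Theorem~\ref{Thm:Three}. Section~\ref{Sec:Comp} computes
\(\varphi_\lambda(K_m)\). Two technical results used along the way are proved in
section~\ref{Sec:Tech}.

We end with some conventions. Links, cobordisms and bands are oriented, so the
two sides of a band are antiparallel, and \(-K\) is the concordance inverse of
\(K\). Differentials raise degree. For a chain map \(f\colon C\to C'\), we write
\(\Fib(f)\) for its cone, shifted so that there is an exact sequence
\[
H^{i-1}(C')\to H^i(\Fib(f))\to H^i(C)\to H^i(C').
\]
A complex {\it starts in degree} \(\geq k\) if it is homotopy equivalent to one
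which vanishes in degrees less than \(k\).

\section{Review of Khovanov homology}
\label{Sec:Review}

\subsection{The Bar-Natan complex}
Let \(R\) be a commutative ring with a chosen element \(h\), and put \(H=h^2\).
We use the Frobenius algebra \(A=R[X]/(X^2-HX)\), with
\[
\epsilon(1)=0,\quad \epsilon(X)=1,\quad
\Delta(1)=1\otimes X+X\otimes 1-H\,1\otimes1,\quad \Delta(X)=X\otimes X.
\]
For a tangle diagram \(D\), let \([D]\) be the associated complex in Bar-Natan's
category of dotted cobordisms \cite{BN}, \cite{Khovanov}. Its homotopy type is an
invariant of the tangle, and gluing tangles corresponds to taking tensor
products. If \(D\) has \(n\) negative crossings, \([D]\) vanishes in degrees less
than \(-n\). We will not need the quantum grading.

A point \(p\) on an edge of \(D\) determines a chain map \(x_p\), which puts a
dot at \(p\). If \(p\) and \(p'\) lie on the two arcs involved in a saddle, then
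\(x_p-x_{p'}\) annihilates the saddle, and the saddle followed by its reverse is
\(x_p+x_{p'}-H\).

Closed diagrams will always have a basepoint on an outer edge. For such a diagram
we write \(C(D)\) for the reduced complex. This is the subcomplex of the usual
complex of free \(R\)-modules in which the circle through the basepoint is
labeled \(X\).

\subsection{Canonical generators}
Shade the regions of \(D\) like a checkerboard, so that the edge containing the
basepoint has a shaded region on its left. An edge has {\it type} \(X\) if it has
a shaded region on its left, and type \(X-H\) otherwise. The type is constant on
each Seifert circle, and it changes whenever we follow a strand through a
crossing. Labeling each Seifert circle by its type gives the {\it canonical
cycle} \(\alpha(D)\in C^0(D)\).

It is convenient to set \(y_p=x_p\) on edges of type \(X\), and \(y_p=H-x_p\) on
the others. Then
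\begin{equation}
\label{Eq:Dots}
y_p^2=Hy_p,\qquad y_p\,\alpha(D)=H\alpha(D)\qquad\text{for all }p.
\end{equation}
For tangles, we use the shading inherited from the closed diagram in which they
sit. When \(h\) is invertible, we normalize the canonical cycle by
\[
\ha(D)=h^{\,w-r+1}\alpha(D),
\]
where \(w\) is the writhe of \(D\) and \(r\) is the number of Seifert circles.

\begin{prop}
\label{Prop:Lee}
Suppose that \(R\) is a field and \(h\neq0\).
\begin{enumerate}
\item The homology of \(C(D)\) has a basis consisting of the canonical cycles for
those orientations which agree with the given one at the basepoint. On such a
cycle, \(y_p\) acts by \(H\) if the two orientations agree at \(p\), and by \(0\)
otherwise.
\item Let \(S\) be a cobordism from \(D\) to \(D'\) which is a product near the
basepoint, and suppose that every component of \(S\) has a boundary component in
\(D\). The chain map induced by a movie for \(S\), which is defined over
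\(\Z[H]\), takes \([\ha(D)]\) to \(\pm h^{-\chi(S)}[\ha(D')]\).
\end{enumerate}
\end{prop}

The first statement is Lee's theorem \cite{Lee}, in a form valid in all
characteristics. The second is Rasmussen's proposition on canonical generators
\cite{Ras}, with the coefficient determined by Sano \cite{Sano}; see
\cite{SanoSato} for the reduced theory. Note that it applies to Reidemeister
moves, which therefore preserve \([\ha]\) up to sign.

\subsection{Twisted bands}
Consider a stretch of a band containing \(2N\) half twists, all of which are
positive crossings. Let \(B\) be the same stretch without twists, and let \(E\)
be the result of cutting it. The picture \(E\) consists of two caps, with dot
operators \(y\) and \(y'\). Put
\begin{equation}
\label{Eq:z}
z_k=\begin{cases} y-y' & k\text{ even},\\ y+y'-H & k\text{ odd}.\end{cases}
\end{equation}
By \eqref{Eq:Dots}, \(z_{k+1}z_k=0\). The usual delooping and cancellation
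\cite{BNFast} show that the complex of the twisted band is homotopy equivalent to
\[
T_{2N}=\bigl(E\xrightarrow{z_0}E\xrightarrow{z_1}\cdots
\xrightarrow{z_{2N-2}}E\xrightarrow{\text{saddle}}B\bigr),
\]
which occupies degrees \(0\) through \(2N\). The projection to the first term is
the map which resolves one crossing and removes the remaining kinks. In other
words, it is induced by the saddle cobordism which cuts the band.

Following Rozansky \cite{Roz} (see also \cite{MMSW}), we compare \(T_{2N}\) with
the infinite complex
\[
T_\infty=\bigl(E\xrightarrow{z_0}E\xrightarrow{z_1}E\xrightarrow{z_2}\cdots\bigr).
\]
There is a chain map \(\tau\colon T_{2N}\to T_\infty\) which is the identity in
degrees less than \(2N\), and is a saddle (up to sign) in degree \(2N\).
Cancelling the identity components shows that
\begin{equation}
\label{Eq:Tau}
\Fib(\tau)\text{ starts in degree }\geq 2N.
\end{equation}

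\subsection{Ties}
The complex \(T_\infty\) does not remember the band, but only the two points
where it was cut. This suggests the following definition. A {\it tie} on a
diagram \(D\) is a pair of marked points \(p,p'\). The corresponding {\it tied
complex} is the total complex of
\[
[D]\xrightarrow{z_0}[D]\xrightarrow{z_1}[D]\xrightarrow{z_2}\cdots,
\]
where \(z_k\) is given by \eqref{Eq:z} with \(y=y_p\) and \(y'=y_{p'}\). We also
allow a tie with a single marked point \(p\), for which \(y'\) is the scalar
\(H\). We call this a {\it pin}. Since the dots commute, we can form the tied
complex for any finite collection of ties and pins. It has a {\it projection} to
\([D]\), and it vanishes in degrees less than \(-n\) if \(D\) has \(n\) negative
crossings. The same definitions apply to \(C(D)\).

\begin{prop}
\label{Prop:Slide}
An isotopy of tangles, during which the marked points may slide along the
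strands, induces a homotopy equivalence of tied complexes. The projections
intertwine it with the usual equivalence of untied complexes.
\end{prop}

\noindent We prove this in section~\ref{Sec:Tech}.

\begin{lem}
\label{Lem:Tied}
Let \(D\) be a closed diagram with ties and pins. The chain \(\alpha(D)\), placed
in the first term, is a cycle in the tied complex. Now suppose that \(R\) is a
field, that \(h\neq0\), and that each component of \(D\) not containing the
basepoint is tied to the one which does. Then the homology of the tied complex
is one-dimensional, and is generated by \(\ha(D)\).
\end{lem}

\begin{proof}
The first statement follows from \eqref{Eq:Dots}. For the second, the operators
\(y_p/H\) are commuting idempotents, so \(C(D)\) splits into simultaneous
eigenspaces. Consider one tie. On an eigenspace where \(y\neq y'\), the maps
\(z_0,z_1,z_2,\ldots\) are \(\pm H,0,\pm H,\ldots\), and the tied complex is
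acyclic. Where \(y=y'\), they are \(0,\pm H,0,\ldots\), and the projection is a
quasi-isomorphism. By Proposition~\ref{Prop:Lee}(1), only the given orientation
survives all the ties.
\end{proof}

\section{Definition and Basic Properties of the Invariants}
\label{Sec:Def}

Let \(\K=\Q(h)\). For a rational number \(\lambda\geq0\), the formula
\[
v\Bigl(\sum_i a_ih^i\Bigr)=\min_{a_i\neq0}\Bigl(\lambda\operatorname{ord}_2(a_i)+\frac i2\Bigr)
\]
defines a discrete valuation \(v=v_\lambda\) on \(\K\), with \(v(H)=1\). Its
valuation ring \(\OO\) contains \(\Z[h]\). From now on our complexes have
coefficients in \(\OO\) unless we say otherwise.

If \(D\) is a diagram of a knot \(K\), the homology of \(C(D)\otimes\K\) is the
line spanned by \(\ha(D)\). The image of \(H^0(C(D))\) in this line is a nonzero
finitely generated \(\OO\)-module, so it has the form \(\OO\,c\,\ha(D)\).

\begin{dfn}
\(\varphi_\lambda(K)=-v(c)\).
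\end{dfn}

\noindent This is independent of \(D\) by Proposition~\ref{Prop:Lee}(2). The
definition makes sense for any discrete valuation ring containing a nonzero
element \(h\) with \(v(h)=1/2\). For the localization of \(\F[h]\) at \(h\), where
\(\F\) is a field, it gives \(s^{\F}(K)/2\) \cite{SanoSato}.

\begin{prop}
\label{Prop:SliceTorus}
\(\varphi_\lambda\) is a slice-torus invariant. If \(K\) and \(K'\) are related
by a connected cobordism of genus \(g\), then
\(|\varphi_\lambda(K)-\varphi_\lambda(K')|\leq g\).
\end{prop}

\begin{proof}
We may assume that the cobordism is a product near the basepoint. It takes
\(c\,\ha\) to \(\pm cH^g\ha'\), and its chain map is defined over \(\OO\). Hence
\(\varphi_\lambda(K')\geq\varphi_\lambda(K)-g\), and the other inequality is
symmetric. Since \(\varphi_\lambda\) vanishes on the unknot, it is a concordance
invariant bounded by \(g_*\).

For a connected sum formed at the basepoints, we have
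\(C(D_1\#D_2)=C(D_1)\otimes C(D_2)\). The quantity \(w-r+1\) is additive, so
\(\ha(D_1\#D_2)=\ha(D_1)\otimes\ha(D_2)\). The K\"unneth formula over \(\OO\) now
shows that \(\varphi_\lambda\) is additive.

Finally, \(\alpha(D)\) is defined over \(\OO\), so
\(\varphi_\lambda(K)\geq(w-r+1)/2\). For a positive diagram the right-hand side
is the genus of the surface given by Seifert's algorithm, and equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Two}]
It remains to study the dependence on \(\lambda\). Use the standard bases of
\(C(D)\), and define the valuation of a chain to be the smallest valuation of its
coefficients. Then
\[
\varphi_\lambda(K)=\max\{v(\ha+db)\ |\ b\in C^{-1}(D)\otimes\K\}.
\]
Let \(P\) be the matrix of \(d\colon C^{-1}\to C^0\), let \(k\) be its rank over
\(\K\), and let \(P'\) be obtained by adding the column \(\ha\). Write \(v_i\)
for the least valuation of an \(i\times i\) minor. Putting \(P\) in Smith normal
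form over \(\OO\), we see that
\begin{equation}
\label{Eq:Minors}
\varphi_\lambda(K)=v_{k+1}(P')-v_k(P).
\end{equation}
The minors lie in \(\Z[h,h^{-1}]\) and do not depend on \(\lambda\). Thus each
term on the right is the minimum of finitely many functions \(a\lambda+i/2\),
with \(a,i\in\Z\) and \(a\geq0\). This proves piecewise linearity. At
\(\lambda=0\), the ring \(\OO\) is the localization of \(\Q[h]\) at \(h\), and we
get \(s^{\Q}/2\).

By Proposition~\ref{Prop:Lee}(1), the homology has the same dimension in each
degree over \(\F_2(h)\) as it does over \(\Q(h)\), and it is generated by
\(\ha\). So \(P\) and \(P'\) still have ranks \(k\) and \(k+1\) after reduction
mod \(2\). It follows that for large \(\lambda\), both minima are attained by
monomials with odd coefficients. Then \eqref{Eq:Minors} is the same as the
corresponding formula over \(\F_2[h]\), which computes \(s^{\F_2}/2\).
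\end{proof}

To know that \(\varphi_\lambda\) really varies, we quote the following
calculation.

\begin{thrm}[Lewark--Zibrowius \cite{LZ}]
\label{Thm:LZ}
Let \(J\) be the \(3\)-twisted positive Whitehead double of the right-handed
trefoil. Then \(s^{\Q}(J)=0\) and \(s^{\F_2}(J)=2\).
\end{thrm}

\begin{cor}
\label{Cor:J}
For every \(m\geq1\), there is a rational number \(\lambda\geq 0\) for which this knot
has \(\varphi_\lambda(J)=1/m\).
\end{cor}

\noindent Observe that \(J\) is unknotted by changing a positive crossing in its
clasp.

\section{The Knots and their Cobordisms}
\label{Sec:Knots}

In this section, \(J\) is any knot which can be unknotted by changing one
positive crossing.

\subsection{Two bands on a ring}
Let \(I\) be the trivial tangle with two vertical strands. The left strand
\(\ell\) points up, and the right strand \(\ell'\) points down. We consider three
modifications of \(I\):
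\begin{itemize}
\item \(I_0\) has one full twist, made of two positive crossings;
\item \(I_1\) has the knot \(J\) tied in \(\ell\);
\item \(I_+\) has an extra component, the {\it ring}, which is a small meridian
of \(\ell\) with linking number \(+1\).
\end{itemize}
A negative crossing can be changed to a positive one by putting a positive
meridian around one of its strands and banding this meridian to the other strand.
Both \(I_0\) and \(I_1\) are obtained from diagrams of \(I\) by such a crossing
change, and a meridian can slide along its strand. Hence there are two bands on
\(I_+\): a band \(\beta_0\) from the ring to \(\ell'\), surgery on which gives
\(I_0\), and a band \(\beta_1\) from the ring to \(\ell\), surgery on which gives
\(I_1\).

In particular, \(J\) is obtained from the positive Hopf link by one band move.
The standard diagram of this link has \(\ha=h\alpha\), so the band move takes
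\(\alpha\) to \(\pm\ha(J)\). We conclude that
\begin{equation}
\label{Eq:Pos}
\varphi_\lambda(J)\geq0.
\end{equation}

\subsection{The tangle \(Y\)}
Isotope \(\beta_0\) and \(\beta_1\) separately, so that they agree for a short
distance after leaving the ring and are disjoint after that. Their union is a
Y-shaped disk. It consists of a {\it stem} attached to the ring, {\it branch}
\(0\) attached to \(\ell'\), and {\it branch} \(1\) attached to \(\ell\). Choose
one more band \(\beta\), disjoint from this disk, which joins a point near the
bottom of \(\ell\) to a point near the top of \(\ell\).

Do surgery on \(I_+\) along the Y-shaped disk and \(\beta\). Fix a diagram of the
result in which the stem, the two branches and \(\beta\) each contain a short
stretch free of crossings, and let \(n_0\) be its number of negative crossings.
For \(N\geq1\), define a tangle \(Y\) by inserting half twists in these stretches:
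\begin{itemize}
\item \(2N\) negative crossings in the stem;
\item \(2N\) positive crossings in each branch;
\item \(4N\) positive crossings in \(\beta\).
\end{itemize}

The tangle \(Y\) has no closed components, and it connects its endpoints in the
same way as \(I\). Indeed, the stem and branch \(0\) merge the ring with
\(\ell'\). Branch \(1\) then turns the two strands into a top arc and a bottom
arc, and \(\beta\), which joins these two arcs, turns them back into vertical
strands. The even numbers of half twists make no difference to this count.

Let \(Y_0\) be the diagram obtained from \(Y\) by cutting \(\beta\) and branch
\(1\). Here cutting means replacing the twisted stretch by the picture \(E\).
Similarly, \(Y_1\) is obtained by cutting \(\beta\) and branch \(0\), and \(Y_+\)
by cutting \(\beta\) and both branches.

\begin{lem}
\label{Lem:Cut}
The tangles \(Y_0\), \(Y_1\) and \(Y_+\) are isotopic to \(I_0\), \(I_1\) and
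\(I_+\).
\end{lem}

\begin{proof}
The two halves of a cut band can be retracted along themselves. In \(Y_i\), what
remains is the band \(\beta_i\), on which the twists in the stem cancel the twists
in the branch. In \(Y_+\), the stem can be retracted too.
\end{proof}

\subsection{The knot \(K_m\)}
Suppose \(Z_1,\ldots,Z_m\) are tangles with the same oriented boundary as \(I\).
We define \(\cl(Z_1,\ldots,Z_m)\) by stacking them vertically and closing up the
stack with a clasp of two positive crossings, as in the usual diagram of a
Whitehead double. We put the basepoint on the left strand just above the stack.
Then the endpoints of all the \(Z_i\) lie on edges of type \(X\).

If \(j\) of the \(Z_i\) are \(I_0\) and the rest are \(I\), we get a positive
diagram of \(W_j\). It has \(2j+2\) crossings. It has \(2j+1\) Seifert circles if
\(j\geq1\), and three if \(j=0\). Thus for this diagram
\begin{equation}
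\label{Eq:W}
\alpha=H^{-\min\{j,1\}}\,\ha .
\end{equation}

Fix a diagram of \(I_1\), and let \(n_1\) be its number of negative crossings.
Choose \(N\) so that
\begin{equation}
\label{Eq:N}
2N\geq n_0+mn_1+2,
\end{equation}
and define
\[
K_m=\cl(Y,\ldots,Y)\qquad(m\text{ copies}).
\]
Since \(Y\) has the connectivity of \(I\), this is a knot.

\begin{prop}
\label{Prop:Upper}
For \(0\leq j\leq m\), there is a connected cobordism of genus \(m\) from \(K_m\)
to \(W_j\#(m-j)J\). Hence
\(\varphi_\lambda(K_m)\leq m+\min\{1,m\varphi_\lambda(J)\}\).
\end{prop}

\begin{proof}
Cut \(2m\) bands, so that \(j\) copies of \(Y\) become \(Y_0\) and the others
become \(Y_1\), and apply Lemma~\ref{Lem:Cut}. The inequality follows from the
cases \(j=m\) and \(j=0\).
\end{proof}

The reverse inequality is proved in section~\ref{Sec:Comp}. Assuming it, we can
establish the other results of the introduction.

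\subsection{The slice genus of multiples}

\begin{proof}[Proof of Theorem~\ref{Thm:One}]
Write \(\gamma=m+k+b/m\), where \(k\geq0\) and \(0\leq b<m\) are integers. Take
\(J\) and \(\lambda\) as in Corollary~\ref{Cor:J}, and let
\[
K=K_m\ \#\ (m-b)(-J)\ \#\ k\,T_{2,3}.
\]
By Theorem~\ref{Thm:Three},
\[
\varphi_\lambda(K)=(m+1)-\frac{m-b}{m}+k=\gamma .
\]
Therefore \(g_*(nK)\geq n\gamma\), and since the genus is an integer,
\(g_*(nK)\geq\lceil n\gamma\rceil\).

For the upper bound, choose integers \(j_1,\ldots,j_n\) between \(0\) and \(m\)
whose sum is \(nb\), and of which exactly \(\lceil nb/m\rceil\) are nonzero. In
the \(i\)-th summand of \(nK\), use the cobordism from \(K_m\) to
\(W_{j_i}\#(m-j_i)J\). Together these have genus \(nm\). They produce
\(\sum_i(m-j_i)=n(m-b)\) copies of \(J\), which cancel the copies of \(-J\) up to
concordance. What is left is
\[
W_{j_1}\#\cdots\#W_{j_n}\ \#\ nk\,T_{2,3},
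\]
and this has genus \(\lceil nb/m\rceil+nk\). So
\(g_*(nK)\leq nm+nk+\lceil nb/m\rceil=\lceil n\gamma\rceil\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Interval}]
Every slice-torus invariant is bounded by \(\gst\), so on the knot \(K\) above
their maximum is \(\varphi_\lambda(K)=\gamma\). Adding a trefoil or its mirror
image shifts the value of every slice-torus invariant by \(1\) or \(-1\). Since
\(\gamma\) is arbitrary modulo \(\Z\), all rational numbers are obtained.
\end{proof}

\section{Computation of the Invariant}
\label{Sec:Comp}

Fix \(\lambda\), and write \(\mu=\varphi_\lambda(J)\). We must show that
\(\varphi_\lambda(K_m)\geq m+\min\{1,m\mu\}\), so we must construct a cycle in
\(C(K_m)\). The idea is that in low degrees, the complex of \(Y\) is a homotopy
pullback of the complexes obtained by cutting one branch or the other. Once the
knot \(J\) has been removed from the problem, all the diagrams involved are
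positive, and in degree zero the homotopy pullback is just an intersection. A
familiar instance of the minimum which results is the Rasmussen invariant of an
odd three-strand pretzel knot with one negative column, which depends on the
shorter of the two positive columns; see \cite{Lewark}, \cite{BS}.

\subsection{A homotopy pullback}
Put a pin on \(\ell\) next to the bottom endpoint of \(Y\), and let \(M\) be the
resulting tied complex. We represent the positive twists in the branches and in
\(\beta\) by the complexes \(T_{2N}\) and \(T_{4N}\). Define \(M_0\), \(M_1\) and
\(M_+\) from \(M\) by substituting \(T_\infty\) for each of the twisted stretches
which is cut in \(Y_0\), \(Y_1\) and \(Y_+\), respectively. Thus \(M_i\) is a tied
complex of the diagram \(Y_i\). The maps \(\tau\) give a commutative square
\[
\begin{array}{ccc}
M&\longrightarrow&M_0\\
\downarrow&&\downarrow\\
M_1&\longrightarrow&M_+
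\end{array}
\]
and hence a chain map from \(M\) to
\[
F=\Fib(M_0\oplus M_1\to M_+),
\]
where the map in parentheses is the difference of the two maps in the square.

By Proposition~\ref{Prop:Slide} and Lemma~\ref{Lem:Cut}, the complex \(M_i\) is
equivalent to a tied complex of \(I_i\). Since \(I_0\) and \(I_+\) have positive
diagrams, \(M_0\) and \(M_+\) start in degree \(\geq0\). The complexes \(M_1\) and
\(F\) start in degree \(\geq-n_1\).

We extend the notation \(\cl\) to complexes in the obvious way, and always take
the reduced complex of a closure.

\begin{lem}
\label{Lem:Pullback}
The map \(H^0(\cl(M,\ldots,M))\to H^0(\cl(F,\ldots,F))\) is surjective.
\end{lem}

\begin{proof}
Let \(M'\) be obtained from \(M\) by substituting \(T_\infty\) in \(\beta\) only.
The map \(M\to F\) factors through \(M'\). The stem contributes degrees
\(\geq-2N\), and the crossings outside the twisted stretches contribute degrees
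\(\geq-n_0\). By \eqref{Eq:Tau}, the fiber of \(M\to M'\) therefore starts in
degree \(\geq4N-2N-n_0\). The fiber of \(M'\to F\) is obtained from \(M'\) by
substituting \(\Fib(\tau)\) in {\it both} branches, so it starts in degree
\(\geq2N+2N-2N-n_0\).

It follows that the fiber of \(M\to F\) starts in degree \(\geq2N-n_0\). In
particular, \(M\) starts in degree \(\geq-n_1\), as \(F\) does. Now replace the
copies of \(M\) by copies of \(F\) one at a time. The clasp is positive, so at
each step the fiber starts in degree
\[
\geq 2N-n_0-(m-1)n_1\geq2,
\]
by \eqref{Eq:N}. Thus its \(H^1\) vanishes, and each step is surjective on
\(H^0\).
\end{proof}

\subsection{Removing \(J\)}
Use Proposition~\ref{Prop:Slide} to identify \(M_1\), up to homotopy equivalence,
with a tied complex of \(I_1\) in which the pin is just below the knot \(J\), and
the other marked points lie outside a ball containing \(J\) and the pin. Let
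\(G_1\) be the tied complex of \(I\) obtained by untying the knot in this ball
and keeping all the marked points. It vanishes in negative degrees.

\begin{prop}
\label{Prop:Insert}
There are a chain map \(g\colon G_1\to M_1\) and an element \(c\in\K\) with
\(v(c)=-\mu\) which have the following property. When \(G_1\) is part of a closed
tied diagram \(D\), the map induced by \(g\) on homology over \(\K\) takes
\(\ha(D)\) to \(\pm c\,\ha(D\#J)\).
\end{prop}

\noindent The proof is in section~\ref{Sec:Tech}. This is the only place where the
pin is needed. Now put
\[
G_0=M_0,\qquad G_+=M_+,\qquad G_*=\Fib(G_0\oplus G_1\to G_+),
\]
where \(G_1\) maps to \(G_+\) through \(g\). All four of these complexes start in
degree \(\geq0\), and \(g\) induces a chain map \(G_*\to F\).

\subsection{Intersecting lattices}
For a word \(e=e_1\cdots e_m\) in the letters \(0,1,+,*\), let
\[
C_e=\cl(G_{e_1},\ldots,G_{e_m}).
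\]
This complex starts in degree \(\geq0\). Hence \(H^{-1}(C_e)=0\), and \(H^0(C_e)\)
is torsion-free.

Each of the four complexes maps to \([Y_+]\). For \(G_+\) we use the projection,
for \(G_0\) and \(G_1\) we first map to \(G_+\), and for \(G_*\) we first map to
\(G_0\). Writing \(L=\cl(Y_+,\ldots,Y_+)\), we obtain maps
\[
\rho_e\colon H^0(C_e)\to H^0(C(L)\otimes\K).
\]

\begin{lem}
\label{Lem:Words}
If \(e\) does not contain the letter \(*\), then \(\rho_e\) is injective. If \(e\)
consists of \(j\) zeros and \(m-j\) ones, in any order, the image of \(\rho_e\)
contains an element \(c_e\ha(L)\) with
\[
v(c_e)=\frac m2-\min\{j,1\}-(m-j)\mu .
\]
\end{lem}

\begin{proof}
If \(e\) does not contain \(*\), then \(C_e\) is the tied complex of a link
consisting of a knot and one ring for each letter \(+\). Each ring is tied to the
knot by the ties coming from the branches. By Lemma~\ref{Lem:Tied}, the homology
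of \(C_e\otimes\K\) is generated by the canonical cycle.

The map \(\rho_e\) is a composite of three steps. We first apply \(g\) once for
each letter \(1\). Next we project to the untied complex of
\(\cl(Y_{e_1},\ldots,Y_{e_m})\). Finally, we cut one branch for each letter \(0\)
or \(1\). By Propositions~\ref{Prop:Insert} and \ref{Prop:Lee}(2), \(\rho_e\)
takes the canonical cycle to a nonzero multiple of \(\ha(L)\). As \(H^0(C_e)\) is
torsion-free, \(\rho_e\) is injective.

Now suppose that \(e\) consists of \(j\) zeros and \(m-j\) ones. By
Proposition~\ref{Prop:Slide}, \(C_e\) is equivalent to a tied complex of the
positive diagram of \(W_j\). The latter contains the cycle \(\alpha\), which is
defined over \(\OO\) and equals \(H^{-\min\{j,1\}}\ha\) by \eqref{Eq:W}. The first
step multiplies the coefficient of \(\ha\) by \(\pm c^{\,m-j}\), and the last,
which consists of \(m\) saddles, multiplies it by \(\pm h^m\). This gives the
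stated valuation.
\end{proof}

\begin{lem}
\label{Lem:Meet}
The map \(\rho_e\) is injective for every word \(e\). Its image is the
intersection of the images of the maps \(\rho_{e'}\), where \(e'\) runs over the
words obtained from \(e\) by changing each \(*\) to \(0\) or \(1\).
\end{lem}

\begin{proof}
We induct on the number of \(*\)'s, starting from Lemma~\ref{Lem:Words}. Choose
one \(*\) in \(e\), and let \(e(0)\), \(e(1)\) and \(e(+)\) be the words obtained
by replacing it with \(0\), \(1\) and \(+\). Since \(H^{-1}(C_{e(+)})=0\), there is
an exact sequence
\[
0\to H^0(C_e)\to H^0(C_{e(0)})\oplus H^0(C_{e(1)})\to H^0(C_{e(+)}).
\]
Both \(\rho_{e(0)}\) and \(\rho_{e(1)}\) factor through \(\rho_{e(+)}\), and all
three maps are injective by induction. So \(H^0(C_e)\) is the set of pairs
\((a_0,a_1)\) with \(\rho_{e(0)}(a_0)=\rho_{e(1)}(a_1)\), and \(\rho_e\) sends such
a pair to this common value.
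\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Three}]
In view of Proposition~\ref{Prop:Upper}, we need only prove the lower bound for
\(\varphi_\lambda(K_m)\). We know from \eqref{Eq:Pos} that \(\mu\geq0\), so the
largest of the valuations in Lemma~\ref{Lem:Words} occurs at \(j=0\) or \(j=m\).
By Lemma~\ref{Lem:Meet}, there is a class in \(H^0(C_{*\cdots*})\) which maps to
\(c'\ha(L)\), where
\[
v(c')=\frac m2-\min\{1,m\mu\}.
\]
Push this class forward to \(H^0(\cl(F,\ldots,F))\), lift it to
\(H^0(\cl(M,\ldots,M))\) using Lemma~\ref{Lem:Pullback}, and project to
\(H^0(C(K_m))\) by forgetting the pins.

These operations are compatible with the maps to \(C(L)\), where \(F\) maps to
\([Y_+]\) through \(M_0\). Indeed, \(\tau\) commutes with the projections to \(E\),
so the composite \(M\to F\to M_0\to[Y_+]\) is given by forgetting the pin and
cutting \(\beta\) and both branches. We have therefore found a class in
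\(H^0(C(K_m))\) which is taken to \(c'\ha(L)\) by the cobordism that cuts \(3m\)
bands.

Over \(\K\), this class equals \(c''\ha(K_m)\) for some \(c''\), and
\(c'=\pm h^{3m}c''\) by Proposition~\ref{Prop:Lee}(2). Thus
\[
\varphi_\lambda(K_m)\geq-v(c'')=\frac{3m}2-v(c')=m+\min\{1,m\mu\}.\qedhere
\]
\end{proof}

\section{Marked Points}
\label{Sec:Tech}

It remains to prove the two statements about tied complexes which we postponed.
The first uses the dot-sliding homotopy of \cite{HN}, \cite{BatsonSeed}, in much
the same way as \cite{BLS}.

\begin{proof}[Proof of Proposition~\ref{Prop:Slide}]
The isotopy can be broken into Reidemeister moves which take place away from the
marked points, and moves which slide one marked point through a crossing. The
chain maps and homotopies for a Reidemeister move are supported in a disk, so they
commute with the dots outside it. We apply them in each term of the tied complex.

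Now suppose that the point \(p\) of a tie slides through a crossing to
\(\tilde p\). Interchanging the two points of a tie only changes the signs of the
even \(z_k\), so we may assume that \(y=y_p\) in \eqref{Eq:z}. Let \((C,d)\) be
the complex formed using all the other ties and pins. The tied complex is
\(\bigoplus_{k\geq0}Cu^k\), with differential
\[
\partial(au^k)=(-1)^k(da)u^k+(z_ka)u^{k+1}.
\]
Define \(\tilde z_k\) and \(\tilde\partial\) in the same way, using \(\tilde p\).

Let \(\chi\colon C\to C\) be the map of degree \(-1\) given by the reverse saddle
at the crossing, with the usual signs. It commutes with all dots, and
\(\chi^2=0\). In both resolutions of the crossing, \(p\) and \(\tilde p\) lie on
different local arcs. So \(d\chi+\chi d=\pm(x_p+x_{\tilde p}-H)\), and
\((x_p-x_{\tilde p})\chi=0\). The points \(p\) and \(\tilde p\) have opposite
types. After changing the sign of \(\chi\) if necessary, these identities become
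\[
d\chi+\chi d=y_{\tilde p}-y_p=\tilde z_k-z_k,\qquad
(z_k+\tilde z_{k+1})\chi=(y_p+y_{\tilde p}-H)\chi=0.
\]
Set
\[
\Phi(au^k)=au^k+(-1)^k(\chi a)u^{k+1}.
\]
In \((\Phi\partial-\tilde\partial\Phi)(au^k)\), the coefficient of \(u^k\) is zero,
and those of \(u^{k+1}\) and \(u^{k+2}\) are
\[
(z_k-\tilde z_k+\chi d+d\chi)a\qquad\text{and}\qquad
(-1)^{k+1}(z_k+\tilde z_{k+1})\chi a.
\]
Both vanish, so \(\Phi\) is a chain map. It is invertible because \(\chi^2=0\),
and it commutes with the projection to the term \(k=0\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Insert}]
We construct \(g\) inside the ball which contains \(J\) and the pin, and extend it
by the identity. After delooping, the complex of a tangle with two ends is a
complex of free \(A\)-modules, where \(X\) acts by a dot at the pin. For the
trivial arc we get \(A\). For the knotted arc we get a finite complex \(U\), whose
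subcomplex \(XU\) is the reduced complex \(C(J)\). The corresponding pinned
complexes are
\[
A^\bullet=\bigl(A\xrightarrow{X-H}A\xrightarrow{X}A\xrightarrow{X-H}\cdots\bigr),
\qquad
U^\bullet=\bigl(U\xrightarrow{X-H}U\xrightarrow{X}U\xrightarrow{X-H}\cdots\bigr).
\]

By the definition of \(\varphi_\lambda\), there is a cycle \(\zeta\in XU\) which
is homologous over \(\K\) to \(c\,\ha(J)\), where \(v(c)=-\mu\). Since
\((X-H)\zeta=0\), the assignment \(X\mapsto\zeta\) defines an \(A\)-linear chain
map from the ideal \(XA\) to \(U^\bullet\). We claim that it extends over the
inclusion \(XA\subset A^\bullet\).

This inclusion is split over \(\OO\) in each degree, and the quotient complex is
contractible over \(\OO\). Because \(A\) is a Frobenius algebra, we have
\(\Hom_A(\,\cdot\,,A)\cong\Hom_{\OO}(\,\cdot\,,\OO)\). The complex \(U^\bullet\)
is bounded below and is free of finite rank over \(A\) in each degree. It follows
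that the restriction map
\[
\Hom_A(A^\bullet,U^\bullet)\to\Hom_A(XA,U^\bullet)
\]
is surjective, with acyclic kernel. So it is surjective on cycles, which proves
the claim. Let \(g\) be an extension.

Finally, suppose that the pinned arc is part of a closed diagram \(D\). The cycle
\(\alpha(D)\) lies in the first term of the pinned complex, and is labeled \(X\)
along this arc. On such elements \(g\) is given by \(X\mapsto\zeta\). Hence
\(g(\alpha(D))\) is the connected sum of \(\alpha(D)\) with \(\zeta\), and over
\(\K\) we may replace \(\zeta\) by the homologous cycle \(c\,\ha(J)\). The
connected sum of the canonical cycles is canonical, and \(w-r+1\) is additive.
Therefore \(g\) takes \(\ha(D)\) to \(\pm c\,\ha(D\#J)\).
\end{proof}

\end{document}
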